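# A Willmore-type inequality and a short proof of the liquid drop theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodosh and Gianocca proved that balls are the unique minimizers in Gamow's liquid drop model up to the fission volume, and that there is no minimizer above it. We give a simpler proof, based on one Willmore-type inequality. It uses no monotonicity formula, no estimate of capacity, and no earlier existence or nonexistence theorem. Apart from textbook material, the only quoted result is the regularity of minimizers.

## 1. Introduction

For a measurable set $\Omega\subset\mathbb R^3$, considered up to null sets, let
$$
\mathcal E(\Omega)=P(\Omega)+D(\Omega),\qquad D(\Omega)=\frac12\iint_{\Omega\times\Omega}\frac{dx\,dy}{|x-y|},
$$
where $P$ is the perimeter. A *minimizer of volume $V$* is a set that minimizes $\mathcal E$ among all sets of volume $V$. Put
$$
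V_*=5\,\frac{2-2^{2/3}}{2^{2/3}-1}\approx3.51 .
$$

**Theorem 1** (Chodosh–Gianocca [CG]). *For $0<V\le V_*$, the minimizers of volume $V$ are exactly the balls of volume $V$. For $V>V_*$ there is no minimizer.*

### Previous work

The statement was conjectured by Choksi and Peletier [CP]. Balls were known to minimize for small volumes [KM, BC], and then for $V\le1$ [CR]. Frank and Nam [FN] proved that minimizers exist for $V\le V_*$. Nonexistence was known for large volumes [KM, LO], then for $V>8$ [FKN], and then for $V\ge7.5$ [Sc].

The proof in [CG] is the only proof of the full theorem that I know of. Its key idea is to test the Euler–Lagrange equation against $|\nabla u|$, where $u$ is the capacitary potential, and to use Bochner's formula and Gauss–Bonnet on the level sets of $u$. It quotes four further results:

- the regularity of minimizers [BC];
- the monotonicity theorem of Agostiniani and Mazzieri [AM];
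- the nonexistence theorem of Frank, Killip and Nam [FKN];
- the existence theorem of Frank and Nam [FN].

It then derives two lower bounds for the Lagrange multiplier, optimizes over the unknown capacity, and treats the ranges $V\le V_*$, $V_*<V\le6$, $6<V\le8$ and $V>8$ separately.

### What is new

We keep the key idea of [CG], but use it to prove a single inequality with a free parameter. Let $H$ be the sum of the principal curvatures, so that $H=2/R$ on a sphere of radius $R$. Let
$$
v(x)=\int_\Omega\frac{dy}{|x-y|}.
$$

**Theorem 2.** *Let $\Omega\subset\mathbb R^3$ be a bounded connected open set with $C^3$ boundary and volume $V$. Then*
$$
\int_{\partial\Omega}(H+v)^2\ \ge\ 16\pi\,a\,(V+2-a)\qquad\text{for all } a\in[2,4].
$$

For $2\le V\le 6$ and $a=1+V/2$, the right side is $4\pi(V+2)^2$, and balls give equality. The resulting proof of Theorem 1 is simpler in three ways.

1. **The monotonicity theorem and the capacity disappear.** They are replaced by the choice of $a$ and the pointwise inequality $(\kappa_1-\kappa_2)^2\ge0$ for principal curvatures. We also need no asymptotic expansion of $u$ and no distributional inequality.
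2. **Two short cases replace the four ranges.** For $2\le V\le4$ a minimizer must be a ball. For every $V>4$, one use of the AM–GM inequality excludes minimizers, so [FKN] is not needed.
3. **Existence takes half a page.** We minimize the ratio of $\mathcal E$ to the energy of the ball of the same volume. A reader willing to quote [FN], as [CG] do, can stop after Section 3.

The proof of Theorem 2 implicitly contains the inequality
$$
\int H|\nabla u|\ge a\int|\nabla u|^2-4\pi(a-2)
$$
on the outer boundary of $\Omega$. This is known for $a=2$ [AM], $a=3$ [Mi] and $a=4$ [CG], and the intermediate cases follow by interpolation. The point here is that the whole family has one direct proof, and that it settles all volumes.

### What is quoted

We use the following result, as [CG] do.

**Regularity** ([BC, Theorem 2.7]). *Every minimizer agrees, up to a null set, with a bounded connected open set with $C^3$ boundary.*

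Everything else is textbook material: basic facts on harmonic functions [GT]; the isoperimetric inequality with its equality case, and compactness and slicing for sets of finite perimeter [Ma]; the coarea formula; and the theorems of Sard, Jordan–Brouwer and Gauss–Bonnet.

## 2. Proof of Theorem 2

Let $U$ be the unbounded component of $\mathbb R^3\setminus\overline\Omega$. Let $\Sigma=\partial U\subset\partial\Omega$, with unit normal $\nu$ pointing into $U$. The set $F=\mathbb R^3\setminus U$ is $\overline\Omega$ with its cavities filled, so it is connected.

Let $u\in C^2(\overline U)$ solve
$$
\Delta u=0\ \text{ in }U,\qquad u=1\ \text{ on }\Sigma,\qquad u\to0\ \text{ at infinity},
$$
and put $w=|\nabla u|$. Then $0<u<1$ in $U$. On $\Sigma$ we have $\nabla u=-w\nu$, and $w>0$ by Hopf's lemma. The maximum principle and the interior estimates for positive harmonic functions give, for large $|x|$,
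$$
u\le C/|x|,\qquad w\le Cu/|x|,\qquad|\nabla^2u|\le Cu/|x|^2. \tag{1}
$$

Let $U'=\{x\in U:w(x)>0\}$. At a point of $U'\cup\Sigma$, the level set of $u$ has unit normal $n=-\nabla u/w$. Let $e_1,e_2$ be orthonormal principal directions, with $\partial_{e_i}n=\kappa_ie_i$, and let $H=\kappa_1+\kappa_2$. On $\Sigma$ this is the $H$ of the theorem.

Differentiating $\nabla u=-wn$ gives $\nabla^2u(e_i,e_i)=-\kappa_iw$ and $\nabla^2u(n,n)=-\partial_nw$. Since $u$ is harmonic,
$$
\partial_nw=-Hw. \tag{2}
$$
Moreover $\frac12\Delta(w^2)=|\nabla^2u|^2$ and $\nabla w=-(\nabla^2u)n$. Hence, on $U'$,
$$
w\Delta w=|\nabla^2u|^2-|(\nabla^2u)n|^2=\sum_{i=1}^2|(\nabla^2u)e_i|^2\ge(\kappa_1^2+\kappa_2^2)\,w^2. \tag{3}
$$

We prove four relations:
$$
\begin{aligned}
&\text{(A)}\quad\int_\Sigma vw=4\pi V,
&\qquad&\text{(B)}\quad\int_\Sigma Hw\ge\int_{U'}(\kappa_1^2+\kappa_2^2)\,w,\\
&\text{(C)}\quad\int_\Sigma w^2\le\frac14\int_{U'}H^2w,
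&&\text{(D)}\quad\int_{U'}\kappa_1\kappa_2\,w\le4\pi .
\end{aligned}
$$
The first three follow from the divergence theorem, applied to fields that are $C^1$ in $U$ and continuous up to $\Sigma$. (Apply it on $\{u<1-\delta,\ |x|<L\}$, and let $\delta\to0$ and $L\to\infty$.) Relation (A) and the topological argument for (D) are as in [CG]. For the regularization in (B), see also Stern [St].

**Proof of (A).** The potential $v$ is $C^1$ on $\mathbb R^3$ and harmonic in $U$. So the field $v\nabla u+(1-u)\nabla v$ is divergence free in $U$. Its $\nu$-component on $\Sigma$ is $-vw$. At infinity it equals $-Vx/|x|^3+O(|x|^{-3})$, so its flux is $-4\pi V$.

**Proof of (B).** For $\varepsilon>0$, the function $w_\varepsilon=(w^2+\varepsilon)^{1/2}$ is a smooth convex function of the harmonic map $\nabla u$. Therefore $\Delta w_\varepsilon\ge0$. By (1), $|\nabla w_\varepsilon|\le|\nabla^2u|=O(|x|^{-3})$, so there is no flux at infinity. Using (2),
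$$
\int_U\Delta w_\varepsilon=-\int_\Sigma\partial_\nu w_\varepsilon=\int_\Sigma\frac{Hw^2}{w_\varepsilon}.
$$
As $\varepsilon\to0$, we have $\Delta w_\varepsilon\to\Delta w$ pointwise on $U'$. Fatou's lemma and (3) give (B). In particular, the integrals over $U'$ in (B), (C) and (D) converge absolutely.

**Proof of (C).** Let $Y=w\nabla u/u$. The map $\xi\mapsto|\xi|\xi$ is $C^1$ with zero derivative at the origin. So $Y$ is $C^1$, and $\operatorname{div}Y=0$ on $U\setminus U'$. On $U'$, (2) gives
$$
\operatorname{div}Y=\Big(H\,\frac wu-\frac{w^2}{u^2}\Big)w\le\frac14H^2w .
$$
The flux of $Y$ out of $U$ through $\Sigma$ is $\int_\Sigma w^2$. There is no flux at infinity, because $|Y|=O(|x|^{-3})$ by (1).

**Proof of (D).** Let $s\in(0,1)$ be a regular value of $u$. We claim that the compact surface $\{u=s\}$ is connected.

Every nonempty bounded open set with boundary in $\{u=s\}$ must meet $F$. Otherwise $u\equiv s$ on it by the maximum principle, and $s$ is not regular. Each component $\Gamma$ of $\{u=s\}$ bounds a bounded open set $G$, by Jordan–Brouwer. This set meets $F$, and so contains $F$, because $F$ is connected and disjoint from $\Gamma$.

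Now take two components $\Gamma_1,\Gamma_2$, bounding $G_1,G_2$. The open sets $G_1\setminus\overline{G_2}$ and $G_2\setminus\overline{G_1}$ miss $F$ and have boundary in $\{u=s\}$, so they are empty. Hence $\overline{G_1}=\overline{G_2}$ and $\Gamma_1=\Gamma_2$, which proves the claim.

Gauss–Bonnet now gives $\int_{\{u=s\}}\kappa_1\kappa_2\le4\pi$. By Sard's theorem and the coarea formula, integrating over $s\in(0,1)$ gives (D).

**Conclusion.** We have the pointwise relations
$$
\frac{(H+v)^2}{4a}\ge(H+v)w-aw^2
$$
and
$$
\kappa_1^2+\kappa_2^2-\frac a4H^2=\Big(1-\frac a4\Big)(\kappa_1-\kappa_2)^2-(a-2)\kappa_1\kappa_2 .
$$
Combine the first with (A), (B), (C), and the second with (D). For $2\le a\le4$ this gives
$$
\frac1{4a}\int_\Sigma(H+v)^2\ \ge\ 4\pi V+\int_{U'}\Big(\kappa_1^2+\kappa_2^2-\frac a4H^2\Big)w\ \ge\ 4\pi V-4\pi(a-2).
$$
Since $\Sigma\subset\partial\Omega$, the theorem follows. ∎

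## 3. Proof of Theorem 1

Let $B_m$ be a ball of volume $m$, with radius $R_m=(3m/4\pi)^{1/3}$. Its perimeter is $3m/R_m$ and its Coulomb energy is $3m^2/(5R_m)$. Put
$$
f(m)=\mathcal E(B_m)=\frac{(36\pi)^{1/3}}5\,m^{2/3}(m+5),\qquad b(m)=\frac{5f(m)}{3m}=\frac{m+5}{R_m}.
$$
We need two facts about these functions:
$$
2f(V/2)<f(V)\iff V+10<2^{2/3}(V+5)\iff V>V_*, \tag{4}
$$
$$
b(m)^3\le243\pi\qquad\text{for }2\le m\le4. \tag{5}
$$
Inequality (5) says that $4(m+5)^3\le729m$. This holds at $m=2$ and at $m=4$, and hence between them by convexity.

**Proposition 3.** *If $\Omega$ is a minimizer of volume $V\ge2$, then $\Omega$ is a ball.*

*Proof.* Take the regular representative of $\Omega$, and write $P=P(\Omega)$ and $D=D(\Omega)$. The first variation of $\mathcal E$ under a normal velocity $\varphi$ is $\int_{\partial\Omega}(H+v)\varphi$. So $H+v$ equals a constant $\lambda$ on $\partial\Omega$, and Theorem 2 becomes
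$$
\lambda^2P\ge16\pi a(V+2-a)\qquad(2\le a\le4). \tag{6}
$$

Under dilations, $P$, $D$ and $V$ are homogeneous of degrees $2$, $5$ and $3$. The first variation formula therefore gives $2P+5D=3\lambda V$. In particular $\lambda>0$, and $5\mathcal E(\Omega)=3P+3\lambda V$.

Comparison with $N$ equal balls whose mutual distances tend to infinity gives $\mathcal E(\Omega)\le Nf(V/N)$. Equivalently,
$$
\frac PV+\lambda\le b(V/N)\qquad(N=1,2,\dots). \tag{7}
$$

*Case $V>4$.* Taking $a=3$ in (6) gives $\lambda^2P\ge48\pi(V-1)>36\pi V$. By AM–GM,
$$
\Big(\frac PV+\frac\lambda2+\frac\lambda2\Big)^3\ge\frac{27}4\cdot\frac{\lambda^2P}V>243\pi .
$$
For $N=\lceil V/4\rceil$ we have $2\le V/N\le4$, so this contradicts (5) and (7).

*Case $2\le V\le4$.* Put $R=R_V$ and write $P=4\pi R^2t^2$. The isoperimetric inequality gives $t\ge1$. Taking $a=1+V/2$ in (6) gives $\lambda\ge(V+2)/(Rt)$. Then (7) with $N=1$ yields
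$$
3t^2+\frac{V+2}t\le V+5 .
$$
The two sides agree at $t=1$. The left side is strictly increasing on $[1,\infty)$, because $V+2\le6$. So $t=1$, and $\Omega$ is a ball. ∎

To finish, consider the ratio
$$
Q(A)=\frac{\mathcal E(A)}{f(|A|)}=\frac{5p+|A|\,d}{5+|A|},\qquad p=\frac{P(A)}{P(B_{|A|})},\quad d=\frac{D(A)}{D(B_{|A|})}. \tag{8}
$$
The numbers $p$ and $d$ are invariant under dilations. Also $p\ge1$, with equality only for balls. If $A$ is not a ball and $Q(A)\le1$, then $d<1<p$. So (8) shows:

$(*)$ *If $A$ is not a ball and $Q(A)\le1$, then enlarging $A$ by a dilation strictly decreases $Q$.*

**Lemma 4.** *The infimum of $Q$ over all sets with $0<|A|\le V_*$ is attained.*

By $(*)$, this follows from the existence of a minimizer of volume $V_*$, which is proved in [FN, Theorem 1]. Section 4 gives a direct proof.

*Proof of Theorem 1.* Let $V>V_*$. A minimizer would be a ball by Proposition 3. By (4), two distant balls of volume $V/2$ have less energy. So there is no minimizer.

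Now let $A$ be any set attaining the infimum in Lemma 4. Then $Q(A)\le1$, and $A$ minimizes $\mathcal E$ at its own volume. If $A$ were not a ball, $(*)$ would force $|A|=V_*>2$, contradicting Proposition 3. So the infimum equals $1$, and only balls attain it. In other words,
$$
\mathcal E(A)\ge\mathcal E(B_{|A|})\qquad\text{whenever }0<|A|\le V_*,
$$
with equality exactly for balls. ∎

## 4. A direct proof of Lemma 4

This is a standard concentration-compactness argument, in the spirit of the treatment of $\mathcal E(A)/|A|$ by Frank and Lieb [FL]. It uses the following scalar inequality, which also underlies [FN]:
$$
f(V)\le f(x)+f(V-x)\qquad(0\le x\le V\le V_*). \tag{9}
$$

To prove (9), let $V>0$ and $g(x)=f(x)+f(V-x)$. By symmetry it suffices to consider $x\in[0,V/2]$. Since $f'(m)$ is a positive multiple of $m^{-1/3}(m+2)$, the derivative $g'(x)$ has the sign of
$$
(x+2)^3(V-x)-(V-x+2)^3x .
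$$
This polynomial is odd about $V/2$, so it has degree at most three. It is positive at $x=0$, and therefore has at most one zero in $(0,V/2)$. So $g$ first increases and then possibly decreases on $[0,V/2]$, and its minimum is at an endpoint. We have $g(0)=f(V)$, and $g(V/2)\ge f(V)$ by (4). This proves (9).

Let $\theta\le1$ be the infimum in Lemma 4. If $\theta=1$, balls attain it. Suppose $\theta<1$, and take a minimizing sequence $A_k$ with $|A_k|\to V\le V_*$. The perimeters $P(A_k)$ are bounded. By (8), $\theta\ge5/(5+V)$, so $V>0$.

On each open unit lattice cube $T$, the Sobolev inequality gives
$$
|A_k\cap T|^{2/3}\le C\big(P(A_k;T)+|A_k\cap T|\big).
$$
Multiplying by $|A_k\cap T|^{1/3}$ and summing over $T$, we obtain
$$
|A_k|\le C\sup_T|A_k\cap T|^{1/3}\,\big(P(A_k)+|A_k|\big).
$$
So the supremum stays bounded away from zero. After translating and passing to a subsequence, $A_k\to A$ in $L^1_{\rm loc}$, where $m=|A|\in(0,V]$.

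Choose $L_k\to\infty$ so slowly that $|(A_k\triangle A)\cap\{|x|<L_k+1\}|\to0$. Then the volume of $A_k$ in the shell $\{L_k<|x|<L_k+1\}$ tends to zero. Cutting along a suitable sphere in this shell splits $A_k$ into an inner part $A_k'$ and an outer part $A_k''$ with
$$
P(A_k')+P(A_k'')\le P(A_k)+o(1),\qquad D(A_k')+D(A_k'')\le D(A_k).
$$
Here $A_k'\to A$ in $L^1$ and $|A_k''|\to V-m$. By the definition of $\theta$, we have $\mathcal E(A_k'')\ge\theta f(|A_k''|)$.

The perimeter is lower semicontinuous under $L^1$ convergence, and so is $D$, by Fatou's lemma. Together with (9), this gives
$$
\mathcal E(A)+\theta f(V-m)\le\lim_{k\to\infty}\mathcal E(A_k)=\theta f(V)\le\theta f(m)+\theta f(V-m).
$$
Hence $Q(A)\le\theta$, and $A$ attains the infimum. ∎
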